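\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}

\title[Scarred Quasimodes from a Single Plane Wave]{Scarred Logarithmic-scale Quasimodes from a Single Plane Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\em Abstract:} We give a short proof of Brooks's theorem that, for every $\epsilon>0$, a hyperbolic surface carries $\left(\frac{\epsilon}{\log r}\right)$-quasimodes with positive mass on a prescribed closed geodesic. The starting point is the elementary function $y^{1/2+ir}x^{-1/2}$ on the upper half-plane, cut off slowly in the variable $\log(x/y)$. Its error as a quasimode is found by differentiating it twice. No stationary phase, normal form, or long-time propagation is needed.

\section{Introduction}\label{intro}

Quantum chaos asks how the disorder of a classical flow is reflected in the high-frequency states of the corresponding quantum system. The standard testing ground is a compact hyperbolic surface $M=\Gamma\backslash\mathbb{H}$. A unit vector $\psi\in L^2(M)$ is located in phase space by its {\bf microlocal lift}
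$$\mu_\psi(f)=\langle Op(f)\psi,\psi\rangle,\qquad f\in C_c^\infty(S^*M),$$
and a weak-* limit of such lifts, as the frequency tends to infinity, is a {\bf quantum limit}. The Quantum Unique Ergodicity (QUE) Conjecture of Rudnick and Sarnak \cite{RS} predicts that Liouville measure is the only quantum limit of Laplace eigenfunctions; see \cite{N} for a recent survey. The analogous statement is false for quantized cat maps, where Faure, Nonnenmacher and De Bi\`evre \cite{FNDB} used very large eigenspaces to place half of the mass on a periodic orbit.

On a surface, one can imitate large eigenspaces by relaxing the eigenvalue equation. As in \cite{Brooks}, we call $\psi\neq0$ an $\omega(r)$-{\bf quasimode with approximate parameter} $r$ if
$$\left\|\left(\Delta+\tfrac14+r^2\right)\psi\right\|_2\leq r\,\omega(r)\,\|\psi\|_2 .$$
Brooks conjectured that QUE persists when $\omega(r)=o(1/\log r)$, and proved that it fails when $\omega(r)=\epsilon/\log r$, however small $\epsilon$ may be. Our purpose is to give a simple proof of this result \cite[Theorem 1]{Brooks}, in the following form.

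\begin{Theorem}\label{main}
Let $\xi\subset S^*M$ be a closed geodesic of a hyperbolic Riemann surface $M$. Given $\epsilon>0$, put $\delta=\min(\epsilon,1)/36$. There is a sequence of $L^2$-normalized $\left(\frac{\epsilon}{\log r}\right)$-quasimodes on $M$, with approximate parameters tending to infinity, all of whose quantum limits $\mu$ satisfy
$$\mu(\xi)\geq\delta .$$
In particular, their microlocal lifts do not equidistribute.
\end{Theorem}

The geodesic may intersect itself, and $M$ need not be compact.

We know of three earlier approaches. Brooks \cite{Brooks} builds a spherical kernel with the Selberg transform, averages it along a horocycle, evaluates its microlocal lift by stationary phase, and sums over $\Gamma$. Eswarathasan and Nonnenmacher \cite{EN}, following Vergini and Schneider \cite{VS}, propagate a Gaussian beam up to the Ehrenfest time with the help of a quantum normal form. Eswarathasan and Silberman \cite{ES} separate variables in Fermi coordinates, and then apply a normal form and long-time propagation to the transverse operator. The last two papers reach settings that we do not treat, namely hyperbolic orbits of general Hamiltonians on surfaces and embedded totally geodesic submanifolds of hyperbolic manifolds. Their constants are also better than ours, by a factor of about two. In all three approaches the quasimode is in effect an average of propagated waves over times of order $\log r$, and most of the work goes into controlling that average.

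Here we write the quasimode down instead. Lift $\xi$ to the imaginary axis. The plane wave $y^{1/2+ir}$ is an exact eigenfunction travelling along the vertical geodesics, and multiplying it by a function of $x$ creates only an error that does not grow with $r$. The factor $x^{-1/2}$ makes it invariant, for resonant $r$, under the dilation that closes up $\xi$. The product has the same $L^2$-mass at each small dyadic distance from the axis. There are about $\log r$ such scales between $r^{-1/2}$ and $1$, and a cutoff spread over them costs $1/\log r$. Thus we are led to
\begin{equation}\label{formula}
F_r(x+iy)=\frac{1}{\sqrt{\log r}}\;y^{\frac12+ir}\,x^{-\frac12}\,\chi\!\left(\frac{\log(x/y)}{\log r}\right)\qquad(x>0),
\end{equation}
where $\chi$ is a fixed bump function on $(-\frac12,0)$.

Several ingredients come from earlier work. The use of resonant frequencies, and the plan of treating a large constant before a small one, are from \cite{Brooks}. An inverse square-root profile at a hyperbolic orbit appears in the work of Colin de Verdi\`ere and Parisse \cite{CP}, and again in Brooks's norm computation. Its logarithmic truncations are the familiar near-extremizers of Hardy's inequality. The dilation generator is the model operator of \cite{EN}, and the transverse variable $x/y$ is used in \cite{ES}. The spectral projection argument that passes to small $\epsilon$ is that of \cite[Section 6]{EN}. What we add is the observation that, if the longitudinal variable is $\log y$ rather than the Fermi coordinate $\log|z|$, the Laplacian already displays the dilation generator, so that (\ref{formula}) can be checked by hand.

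Section~\ref{construction} sets up the construction, and section~\ref{transport} contains the one computation. In section~\ref{localization} we project $F_r$ to $M$ and show that it localizes on $\xi$. Section~\ref{narrow} narrows the spectral window and completes the proof.

\section{Construction of the Waves}\label{construction}

Throughout, $M=\Gamma\backslash\mathbb{H}$ with $\Gamma\subset PSL(2,\mathbb{R})$ discrete and torsion-free. Norms are $L^2$-norms, and implied constants are independent of $r$.

\subsection{Background on Microlocal Lifts}

For $f\in C_c^\infty(S^*M)$, we let $Op(f)$ be any classical pseudodifferential operator of order $0$ with compactly supported kernel and principal symbol $f$. Apart from the spectral theorem, we quote only two standard facts.
\begin{itemize}
\item[(A)] Classical operators of order $0$ with compactly supported kernel are bounded on $L^2(M)$. Their principal symbols multiply under composition and are conjugated by taking adjoints. Such an operator is compact if its principal symbol vanishes \cite[Section 18.1]{Hormander}.
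\item[(B)] If unit vectors $\psi_j$ tend weakly to $0$, then a subsequence of the $\mu_{\psi_j}$ converges to a positive Radon measure $\mu$ on $S^*M$ \cite{Gerard}.
\end{itemize}
Compact operators send weakly null sequences to norm null sequences. Hence $\mu$ does not depend on the choice of $Op$; in particular one may use Zelditch's calculus \cite{Zelditch}, as in \cite{Brooks}. Likewise, since $Op(f)Op(f)^*-Op(|f|^2)$ is compact, along the subsequence we have
\begin{equation}\label{square}
\|Op(f)^*\psi_j\|^2\to\int|f|^2\,d\mu .
\end{equation}

\subsection{The waves $F_r$}

Let $\ell$ be the least period of $\xi$. Conjugate $\Gamma$ so that $\xi$ lifts to the upward imaginary axis; then $z\mapsto e^\ell z$ belongs to $\Gamma$. We use the coordinates
$$t=\log y,\qquad w=x/y ,$$
in which this dilation is $(t,w)\mapsto(t+\ell,w)$. They identify the quotient of $\mathbb{H}$ by the dilation with the cylinder $Z=(\mathbb{R}/\ell\mathbb{Z})\times\mathbb{R}$, and we write $p:Z\to M$ for the covering map. The metric is $dt^2+(dw+w\,dt)^2$. So the area element is $dt\,dw$, and $\xi$ is the image of the covectors $dt$ along the circle $w=0$.

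Since $y\partial_x=\partial_w$ and $y\partial_y=\partial_t-w\partial_w$, the identity $\Delta+\frac14=(y\partial_x)^2+(y\partial_y-\frac12)^2$ becomes
\begin{equation}\label{laplacian}
\Delta+\tfrac14=\partial_w^2+(\partial_t-D)^2,\qquad D:=w\partial_w+\tfrac12 .
\end{equation}

Fix $\chi\in C_c^\infty((-\frac12,0))$ with
$$\|\chi\|=1,\qquad 2\|\chi'\|<13 .$$
Such a function exists: $2\sin(2\pi\sigma)$ belongs to $H_0^1((-\frac12,0))$ and has norm $1$, its derivative has norm $2\pi$, and $4\pi<13$. Choose $\eta>0$ so that $\chi$ is supported in $[-\frac12+\eta,-\eta]$. For large $r\in\frac{2\pi}{\ell}\mathbb{N}$, define
$$a(w)=\frac{1}{\sqrt{w\log r}}\,\chi\!\left(\frac{\log w}{\log r}\right),\qquad F_r(t,w)=e^{irt}a(w),$$
with $a(w)=0$ for $w\leq0$. This is the function (\ref{formula}). It is smooth and well defined on $Z$, and
\begin{equation}\label{support}
\operatorname{supp}a\subset\left[r^{-\frac12+\eta},\,r^{-\eta}\right].
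\end{equation}

\section{A Transport Estimate}\label{transport}

\begin{Proposition}\label{computation}
We have $\|a\|=1$ and $\|a'\|\lesssim r^{1/2}$. Moreover $(\Delta+\frac14+r^2)F_r=e^{irt}b(w)$, where $\operatorname{supp}b\subset\operatorname{supp}a$ and
$$\|b\|=\big(2\|\chi'\|+o(1)\big)\frac{r}{\log r}.$$
\end{Proposition}

{\em Proof:} By (\ref{laplacian}),
$$b=a''+(ir-D)^2a+r^2a=-2ir\,Da+D^2a+a''.$$
As $D$ annihilates $w^{-1/2}$, applying $D$ to $a$ has the effect of replacing $\chi$ by $\chi'/\log r$. The substitution $\sigma=\log w/\log r$ therefore gives
$$\|D^ka\|=\frac{\|\chi^{(k)}\|}{(\log r)^k}\qquad(k=0,1,2).$$
It follows that
$$wa'=(D-\tfrac12)a\qquad\text{and}\qquad w^2a''=(D-\tfrac12)(D-\tfrac32)a$$
are bounded in $L^2$. By (\ref{support}) we get $\|a'\|\lesssim r^{1/2-\eta}$ and $\|a''\|\lesssim r^{1-2\eta}$. Thus $\|b\|=2r\|\chi'\|/\log r+O(1+r^{1-2\eta})$. $\Box$

\section{Projection to $M$ and Localization}\label{localization}

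For a compactly supported function $F$ on $Z$, put
$$p_*F(q)=\sum_{p(z)=q}F(z)\qquad(q\in M).$$
Since $p$ is a local isometry, $p_*$ commutes with $\Delta$ and preserves integrals. If the geodesic is simple, $p$ is injective near $w=0$, and $p_*$ also preserves the norms of functions supported there. The next lemma says that self-intersections make no difference in the limit.

\begin{Lemma}\label{crossings}
Let $F=e^{irt}g(w)$, where $g\in L^2(\mathbb{R})$ is supported in $[-\rho,\rho]$. Then $\|p_*F\|^2=(\ell+o(1))\|g\|^2$ as $\rho\to0$, uniformly in $r$ and $g$.
\end{Lemma}

{\em Proof:} The map $p$ is locally injective, so distinct points of the compact collar $|w|\leq1$ with the same image are a definite distance apart. In particular $p$ is at most $N$-to-one there, for some $N$. For $\rho\leq 1$, the pairs $z\neq z'$ in the collar $|w|\leq\rho$ with $p(z)=p(z')$ form a compact set. Let $B_\rho$ be the set of $t$-coordinates of the points in these pairs.

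By compactness, the sets $B_\rho$ decrease as $\rho\to0$ to $B_0$, the set of times at which the geodesic meets itself. These meetings are transversal: equal velocities would contradict the minimality of $\ell$, and opposite velocities would make the geodesic reverse direction halfway between the two passages. Hence $B_0$ is finite, and the measure $|B_\rho|$ tends to $0$.

At each $q\in M$, summing over $z\neq z'$ in $p^{-1}(q)$, we have
$$\Big||p_*F|^2-p_*(|F|^2)\Big|\leq\sum_{z\neq z'}|F(z)||F(z')|\leq N\,p_*\big(1_{B_\rho}(t)|F|^2\big).$$
Integration over $M$ gives $\big|\|p_*F\|^2-\ell\|g\|^2\big|\leq N|B_\rho|\,\|g\|^2$. $\Box$

\vspace{.1in}

Apply the lemma to $g=a$ and $g=b$, with $\rho=r^{-\eta}$. By Proposition~\ref{computation} we have $\|p_*F_r\|^2\to\ell$, and for large $r$ the unit vector $u_r:=p_*F_r/\|p_*F_r\|$ satisfies
\begin{equation}\label{width}
\left\|\left(\Delta+\tfrac14+r^2\right)u_r\right\|\leq\frac{13\,r}{\log r}.
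\end{equation}
The support of $u_r$ shrinks to the geodesic in $M$. We now check that its direction of oscillation is also the right one.

\begin{Proposition}\label{localized}
If $f\in C_c^\infty(S^*M)$ equals $1$ near $\xi$, then $\|u_r-Op(f)u_r\|\to0$.
\end{Proposition}

{\em Proof:} By a finite partition of unity in $t$, it suffices to show that $(1-Op(f))v_r\to0$ for $v_r=\theta(t)F_r$, where $\theta$ is supported in a closed arc $J$ so short that $p$ is injective near $J\times\{0\}$. There $(t,w)$ is an area-preserving chart of $M$, so for large $r$ we may view $v_r$ as a function on either $M$ or $\mathbb{R}^2$.

In this chart, $f=1$ near the covectors $dt=(1,0)$ over $J\times\{0\}$. Take a cutoff $\beta(t,w)$ equal to $1$ near $J\times\{0\}$. Take also a smooth function $m(\zeta)$ on $\mathbb{R}^2$ which, for $|\zeta|\geq1$, is homogeneous of degree $0$ and equal to $1$ on a cone about $(1,0)$. If $\beta$ is supported close enough to $J\times\{0\}$, and $m$ in a narrow enough cone, then the operator
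$$K=(1-Op(f))\,\beta\,m(-i\nabla)\,\beta$$
has principal symbol $(1-f)\beta^2m=0$. By (A), $K$ is compact.

Proposition~\ref{computation} gives $\|(\partial_t-ir)v_r\|\lesssim1$ and $\|\partial_wv_r\|\lesssim r^{1/2}$. By Plancherel's theorem,
$$\int|\zeta-(r,0)|^2\,|\hat v_r(\zeta)|^2\,d\zeta\lesssim r ,$$
so all but $O(r^{-1/2})$ of the mass of $\hat v_r$ lies within $r^{3/4}$ of $(r,0)$. Hence $v_r\to0$ weakly, and $m(-i\nabla)v_r=v_r+o(1)$ in $L^2$. Since $\beta v_r=v_r$ for large $r$, we conclude that $(1-Op(f))v_r=Kv_r+o(1)\to0$. $\Box$

\section{Narrower Windows and the Proof of Theorem~\ref{main}}\label{narrow}

It remains to replace the constant $13$ in (\ref{width}) by $\epsilon$. As in \cite{EN}, we keep the heaviest of several narrow spectral slices of $u_r$. We may assume $\epsilon\leq1$. Fix an integer $n$ with $26/\epsilon<n\leq27/\epsilon$, and put $W=26r/\log r$.

Let $P$ be the self-adjoint operator $-\Delta-\frac14$ on $L^2(M)$, and let $\nu(I)=\|1_I(P)u_r\|^2$ be the spectral measure of $u_r$. By (\ref{width}) we have $\int(\lambda-r^2)^2d\nu(\lambda)\leq W^2/4$, so Chebyshev's inequality gives
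$$\nu\big([r^2-W,\,r^2+W]\big)\geq\tfrac34 .$$
Cut this interval into $n$ equal parts. One of them, say $I$, has
$$\nu(I)\geq\frac{3}{4n}\geq\frac{\epsilon}{36}=\delta .$$
Write the midpoint of $I$ as $s^2$ with $s>0$, and define the unit vector
$$\psi_r=\frac{1_I(P)u_r}{\sqrt{\nu(I)}} .$$
Since $s/r\to1$ and $26/n<\epsilon$, for large $r$ we have
$$\left\|\left(\Delta+\tfrac14+s^2\right)\psi_r\right\|\leq\frac{W}{n}=\frac{26}{n}\cdot\frac{r}{\log r}\leq\frac{\epsilon s}{\log s}.$$
Thus $\psi_r$ is an $\left(\frac{\epsilon}{\log s}\right)$-quasimode with approximate parameter $s$.

The intervals $I$ escape to infinity, so $\psi_r\to0$ weakly, and quantum limits exist by (B). Let $\mu$ be any one of them, and let $U$ be a neighborhood of $\xi$ in $S^*M$. Choose $f\in C_c^\infty(U)$ with $0\leq f\leq1$ and $f=1$ near $\xi$. By Proposition~\ref{localized},
$$\sqrt\delta\leq\sqrt{\nu(I)}=\langle u_r,\psi_r\rangle=\langle Op(f)u_r,\psi_r\rangle+o(1).$$
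Hence $\|Op(f)^*\psi_r\|\geq\sqrt\delta-o(1)$, and (\ref{square}) yields
$$\mu(U)\geq\int f^2\,d\mu\geq\delta .$$
Shrinking $U$ to $\xi$ gives $\mu(\xi)\geq\delta$. Liouville measure gives $\xi$ no mass, so the proof of Theorem~\ref{main} is complete. $\Box$

\end{document}
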